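\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GLV}{\mathrm{GL}(V)}
\newcommand{\AffV}{\mathrm{Aff}(V)}
\newcommand{\OV}{\mathrm{O}(V)}
\newcommand{\UV}{\mathrm{U}(V)}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{A short proof of the transversality theorem for semi-algebraic sets with application to signal recovery from the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semi-algebraic prior can resolve the ambiguity left by group-invariant measurements. Bendory, Dym, Edidin, and Suresh proved that a generic linear, affine, or orthogonal translate of a low-dimensional semi-algebraic set meets each orbit of a compact group at most once, up to a sign. We give a short proof of their theorem, with all of its bounds, by computing the transcendence degree of one field in two ways. A single argument covers the three groups of transformations, and a single inequality covers both generic and arbitrary signals. The proof uses neither Sard's theorem nor a theorem on the dimension of fibers. It also gives an explicit sufficient condition for a translate to be generic, and it improves the bounds for complex affine transformations by one.
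\end{abstract}

\section{Introduction}

\paragraph{Motivation: recovery from invariants.}
In phase retrieval and in cryo-EM, the second moment of the data identifies a signal only up to the action of a compact group $H$~\cite{BE24}. Knowing that the signal belongs to a set $\M$ removes this ambiguity precisely when $\M$ contains no other point of the signal's orbit. The transversality theorem of Bendory, Dym, Edidin, and Suresh~\cite{BDES} says that a generic transformation puts any semi-algebraic set of small enough dimension in this position, possibly up to a sign.

\paragraph{Semi-algebraic sets.}
A subset of $\R^m$ is \emph{semi-algebraic} if it is described by a finite Boolean combination of polynomial equations and inequalities. It is \emph{defined over} a field $L\subseteq\R$ if the coefficients can be taken in $L$. As in~\cite{BDES}, its dimension is the largest dimension occurring in a decomposition into finitely many smooth submanifolds. We set $\dim\emptyset=-\infty$.

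\paragraph{A short proof of the transversality theorem.}
Suppose that a transformation $\theta$ moves two points $x,y\in\M$ into the same orbit, and that the orbits have codimension at least $K$. Then $\theta$ has an economical description: list $x$ and $y$, and then the images of a basis that begins with $x,y$. Listing the two points costs at most $2\dim\M$ algebraically independent numbers. Confining $\theta y$ to the orbit of $\theta x$ saves about $K$ of them. If the saving exceeds the cost, then $\theta$ is not generic. Section~\ref{sec:proof} makes this precise, using only the additivity of transcendence degree to do the accounting.

\paragraph{Prior work.}
The only earlier proof we know is the original one~\cite[Section~6]{BDES}. Its linear case is sketched in~\cite{BE25}, and the theorem is applied to stability in~\cite{ABDE}. That proof extends parameter counts from~\cite{BCE,DG,BDES23} and was inspired by Kleiman's theorem~\cite{Kleiman}. Ours is also a parameter count, and we take from~\cite{BDES} the idea of beginning a basis with $x,y$, so that the orbit condition restricts one column of $\theta$. Computing dimensions by transcendence degree is classical; for the real setting see Pillay~\cite[Section~1]{Pillay}. Our contribution is to arrange these ideas so that three parts of the original argument become unnecessary.
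\begin{itemize}
\item \emph{The fiber lemma}~\cite[Lemma~6.1]{BDES}. Its proof uses an incidence set, a bound on dimension in terms of fibers, decompositions into Nash manifolds, Sard's theorem, and the preimage theorem. Inequality~\eqref{eq:main} takes its place.
\item \emph{The separate analysis of each group.} This includes a three-way partition of the affine maps and a tower of sphere bundles for the orthogonal group. Here the three groups are three rows of a table.
\item \emph{The case analysis for connected orbits.} We replace it by the observation that the distance from a point of an orbit is not a nonzero constant on that orbit.
\end{itemize}

\section{The transversality theorem for semi-algebraic sets}

Let $V$ be an orthogonal representation of a compact Lie group $H$. We choose orthonormal coordinates, so that $V=\R^N$, and replace $H$ by its image in $\OV$. Put
\[
k=\max_{x\in V}\dim Hx,\qquad K=N-k.
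\]

\paragraph{Generic translates.}
A property holds for a \emph{generic} point of a semi-algebraic set if it fails only on a semi-algebraic subset of smaller dimension. Let $\Theta$ be one of the groups $\GLV$, $\AffV$, $\OV$ of invertible linear, invertible affine, or orthogonal transformations. We write $x\sim y$ to mean $y=\pm x$ when $\Theta$ is $\GLV$ or $\OV$, and $y=x$ when $\Theta=\AffV$. In each case $\Theta$ preserves this relation.

\paragraph{Statement of the main result.}
Set
\[
c=\begin{cases}
0&\text{if $\Theta=\GLV$ or $\Theta=\AffV$,}\\
1&\text{if $\Theta=\OV$ and all orbits of $H$ are connected,}\\
2&\text{if $\Theta=\OV$ otherwise.}
\end{cases}
\]
With this notation, the two main theorems of~\cite{BDES}, numbered 2.2 and 2.3 there, read as follows.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\M\subseteq V$ be a semi-algebraic set of dimension $M$. For a generic $\theta\in\Theta$, the implication
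\begin{equation}\label{eq:transverse}
h\in H\ \text{ and }\ hz\in\theta\M\quad\Longrightarrow\quad hz\sim z
\end{equation}
holds
\begin{enumerate}
\item for a generic $z\in\theta\M$, if $K>M+c$;
\item for every $z\in\theta\M$, if $K>2M+c$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{sec:proof}. Complex representations are treated in Appendix~\ref{sec:complex}.

\section{Signal recovery from the second moment}

Let $V=\bigoplus_{\ell}\R^{N_\ell\times R_\ell}$, with $H=\prod_\ell \mathrm{O}(N_\ell)$ acting by left multiplication. In the models of~\cite{BE24,BDES}, the second moment of a signal $(X_\ell)_\ell$ supplies the Gram matrices $X_\ell^TX_\ell$. Two signals have the same Gram matrices exactly when they lie in one $H$-orbit, so Theorem~\ref{thm:main} is a uniqueness theorem for this problem. Our proof also identifies matrices $\theta$ that work for all rationally defined priors at once.

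\begin{corollary}\label{cor:explicit}
In this setting, let $\theta$ be an $N\times N$ matrix whose entries are algebraically independent over $\Q$. If $\M\subseteq V$ is defined over $\Q$ and $K>2\dim\M$, then any two signals in $\theta\M$ with the same Gram matrices agree up to a sign.
\end{corollary}

For example, if $K>2M$, the corollary applies to the signals that are $M$-sparse in the basis formed by the columns of $\theta$.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}}\label{sec:proof}

We use two textbook facts. They ensure that the sets in the theorem are semi-algebraic, and so are needed for the original proof as well.
\begin{itemize}
\item \emph{Tarski--Seidenberg}~\cite[Theorem~2.77]{BPR}. A set described by polynomial equations and inequalities over $L\subseteq\R$, Boolean operations, and quantifiers over $\R$ is semi-algebraic and defined over $L$.
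\item \emph{Chevalley}~\cite[Chapter~3, \S4]{OV}. A compact group of real matrices is a real algebraic set.
\end{itemize}
We also recall that the orbits of a compact matrix group are real-analytic submanifolds.

\subsection{Dimension and transcendence degree}

The following lemma is well known (compare~\cite[Lemma~1.4]{Pillay}). We include its short proof.

\begin{lemma}\label{lem:dim}
Let $X\subseteq\R^m$ be a nonempty semi-algebraic set defined over a countable field $L$. For $d\geq1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim X\geq d$;
\item[(b)] the projection of $X$ onto some $d$ of the coordinates contains a ball;
\item[(c)] some point of $X$ has $d$ coordinates that are algebraically independent over $L$.
\end{enumerate}
Consequently, $\dim X=\max_{a\in X}\trdeg_L L(a)$.
\end{lemma}

\begin{proof}
A submanifold of dimension $e\geq d$ is locally a graph over $e$ of the coordinates, whereas one of dimension less than $d$ projects to a null set in $\R^d$. Thus (a) and (b) are equivalent. The zero sets of the countably many nonzero polynomials over $L$ are null and cannot cover a ball, so (b) implies (c). Given (c), project $X$ onto the $d$ coordinates in question. The image is described by the signs of finitely many nonzero polynomials over $L$. None of them vanishes at the projected point, so their signs are constant near it, which gives (b).
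\end{proof}

Fix a countable field $F\subset\R$ over which $\M$ and $H$ are defined. For finite tuples $a,b$ of real numbers, let
\[
\delta(a\mid b)=\trdeg_{F(b)}F(a,b),\qquad \delta(a)=\trdeg_F F(a).
\]
Vectors and affine maps are regarded as the tuples of their entries. Transcendence degree is additive in towers of fields, so
\[
\delta(a,a'\mid b)=\delta(a\mid b)+\delta(a'\mid a,b).
\]
By Lemma~\ref{lem:dim}, if $X\neq\emptyset$ is defined over $F(b)$, then
\begin{equation}\label{eq:dict}
\delta(a\mid b)\leq\dim X\quad\text{for all $a\in X$, with equality for some $a\in X$.}
\end{equation}

\subsection{The collision lemma}

\begin{lemma}[The collision lemma]\label{lem:collision}
If $\theta\in\Theta$, $x\not\sim y$, and $\theta y\in H\theta x$, then
\[
\delta(\theta\mid x,y)\leq\dim\Theta-K+c.
\]
\end{lemma}

\begin{proof}
The points $x,y$ are distinct, hence affinely independent. For $\GLV$ and $\OV$ they are also linearly independent, since proportional vectors with $|\theta x|=|\theta y|$ satisfy $y=\pm x$. Using vectors with rational entries, extend $p_1=x$, $p_2=y$ to a basis $p_1,\dots,p_n$ of $V$ (an affine basis if $\Theta=\AffV$). We recover $\theta$ from the $p_i$ and the $\theta p_i$ by solving linear equations, so additivity gives
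\[
\delta(\theta\mid x,y)=\sum_{i=1}^n t_i,\qquad\text{where }\ t_i=\delta(\theta p_i\mid x,y,\theta p_1,\dots,\theta p_{i-1}).
\]
We have $t_i\leq d_i$, with $d_i$ as follows.
\[
\begin{array}{c|c|c|c}
\Theta&n&d_i&\sum_i d_i=\dim\Theta\\ \hline
\GLV&N&N&N^2\\
\AffV&N+1&N&N^2+N\\
\OV&N&N-i&N(N-1)/2
\end{array}
\]
The first two rows hold because $\theta p_i$ has $N$ coordinates. The third follows from~\eqref{eq:dict}: the vector $w=\theta p_i$ satisfies $|w|^2=|p_i|^2$ and $\langle w,\theta p_j\rangle=\langle p_i,p_j\rangle$ for $j<i$, and these equations define a sphere of dimension $N-i$. Therefore
\[
\delta(\theta\mid x,y)\leq\dim\Theta-d_2+t_2.
\]
Now $\theta y$ lies in the orbit $H\theta x$, which is defined over $F(\theta x)$. Hence $t_2\leq k$, which proves the lemma when $c=0$ or $c=2$.

When $c=1$, we need $t_2\leq k-1$. Since $\theta$ is an isometry, $\theta y$ lies in
\[
Z=\{w\in H\theta x:\ |w-\theta x|^2=|y-x|^2\},
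\]
which is defined over $F(x,y,\theta x)$. The equation of $Z$ fails at $w=\theta x$. By the identity theorem, it cannot hold on a nonempty open subset of the connected analytic manifold $H\theta x$. Thus $t_2\leq\dim Z<\dim H\theta x\leq k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $r=M$ for the first part and $r=0$ for the second, so that in both parts the hypothesis is $K>2M-r+c$. Let
\begin{align*}
B_\theta&=\{x\in\M:\ \theta y\in H\theta x\text{ for some $y\in\M$ with }y\not\sim x\},\\
E&=\{\theta\in\Theta:\ \dim B_\theta\geq r\}.
\end{align*}
The points of $\theta\M$ at which~\eqref{eq:transverse} fails form the set $\theta B_\theta$, which has the same dimension as $B_\theta$. Both parts therefore assert that $\dim E<\dim\Theta$.

By Tarski--Seidenberg, $B_\theta$ is defined over $F(\theta)$. Likewise $E$ is defined over $F$, because the condition $\dim B_\theta\geq r$ can be written with quantifiers: it is condition (b) of Lemma~\ref{lem:dim} if $r\geq1$, and nonemptiness if $r=0$.

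We may assume that $E\neq\emptyset$. By~\eqref{eq:dict}, choose $\theta\in E$ with $\delta(\theta)=\dim E$, and then $x\in B_\theta$ with $\delta(x\mid\theta)\geq r$. Take any $y$ as in the definition of $B_\theta$. Since $x,y\in\M$, we have $\delta(x,y)\leq 2M$. Adjoining $\theta,x,y$ to $F$ in two different orders and applying Lemma~\ref{lem:collision}, we get
\begin{equation}\label{eq:main}
\dim E+r\ \leq\ \delta(\theta,x,y)\ =\ \delta(x,y)+\delta(\theta\mid x,y)\ \leq\ 2M+\dim\Theta-K+c.
\end{equation}
As $K>2M-r+c$, it follows that $\dim E<\dim\Theta$. \qed

\subsection{Proof of Corollary~\ref{cor:explicit}}

Take $F=\Q$ and $\Theta=\GLV$. The matrix $\theta$ is invertible, since the determinant is a nonzero polynomial over $\Q$. If $x,y\in\M$ satisfied $y\neq\pm x$ and $\theta y\in H\theta x$, then Lemma~\ref{lem:collision} would give
\[
N^2=\delta(\theta)\leq\delta(x,y)+\delta(\theta\mid x,y)\leq2\dim\M+N^2-K<N^2,
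\]
a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ABDE} T.~Amir, T.~Bendory, N.~Dym, and D.~Edidin. The stability of generalized phase retrieval problem over compact groups. arXiv:2505.04190, 2025.

\bibitem{BCE} R.~Balan, P.~Casazza, and D.~Edidin. On signal reconstruction without phase. \emph{Appl. Comput. Harmon. Anal.}, 20(3):345--356, 2006.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.

\bibitem{BDES23} T.~Bendory, N.~Dym, D.~Edidin, and A.~Suresh. Phase retrieval with semi-algebraic and ReLU neural network priors. arXiv:2311.08833, 2023.

\bibitem{BDES} T.~Bendory, N.~Dym, D.~Edidin, and A.~Suresh. A transversality theorem for semi-algebraic sets with application to signal recovery from the second moment and cryo-EM. arXiv:2405.04354, 2024.

\bibitem{BE24} T.~Bendory and D.~Edidin. The sample complexity of sparse multireference alignment and single-particle cryo-electron microscopy. \emph{SIAM J. Math. Data Sci.}, 6(2):254--282, 2024.

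\bibitem{BE25} T.~Bendory and D.~Edidin. The generalized phase retrieval problem over compact groups. arXiv:2501.03549, 2025.

\bibitem{DG} N.~Dym and S.~J.~Gortler. Low dimensional invariant embeddings for universal geometric learning. arXiv:2205.02956, 2022.

\bibitem{Kleiman} S.~L.~Kleiman. The transversality of a general translate. \emph{Compositio Math.}, 28:287--297, 1974.

\bibitem{OV} A.~L.~Onishchik and E.~B.~Vinberg. \emph{Lie Groups and Algebraic Groups}. Springer, 1990.

\bibitem{Pillay} A.~Pillay. On groups and fields definable in o-minimal structures. \emph{J. Pure Appl. Algebra}, 53:239--255, 1988.

\end{thebibliography}

\appendix

\section{The transversality theorem for complex representations}\label{sec:complex}

Let $V=\CC^m$ be a unitary representation of $H$. All dimensions are real, so $N=2m$ and $K=N-k$. Let $\Theta$ be the complex linear group $\GLV$, the complex affine group $\AffV$, or the unitary group $\UV$. Now $x\sim y$ means $y=x$ for $\AffV$, and $y=\lambda x$ with $|\lambda|=1$ for the other two groups.

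\begin{theorem}
Theorem~\ref{thm:main} holds in this setting with $c=0$ for $\GLV$ and $\AffV$, and with $c=3$ for $\UV$. If all orbits of $H$ are connected, it holds with $c=2$ for $\UV$.
\end{theorem}

This contains Theorems~A.1 and A.2 of~\cite{BDES}, where the affine case has the weaker constant $c=1$.

\begin{proof}
Regard a complex number as the pair of its real and imaginary parts. In the proof of Lemma~\ref{lem:collision}, take independence and bases over $\CC$. The table becomes
\[
\begin{array}{c|c|c|c}
\Theta&n&d_i&\sum_i d_i=\dim\Theta\\ \hline
\GLV&m&N&2m^2\\
\AffV&m+1&N&2m^2+2m\\
\UV&m&N-2i+1&m^2
\end{array}
\]
where the last row holds because the $i-1$ prescribed Hermitian products impose $2(i-1)$ independent real linear conditions on $\theta p_i$. In particular, $d_2=N-3$ for $\UV$. The proofs that $t_2\leq k$, and that $t_2\leq k-1$ when $\theta$ is an isometry and the orbits are connected, are unchanged. Hence Lemma~\ref{lem:collision} holds with the stated values of $c$, and~\eqref{eq:main} gives the theorem as before.
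\end{proof}

\end{document}
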